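\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}
\newtheorem{ques}{Question}
\newtheorem{assu}{Assumption}

\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\sq}{\mathrm{Sq}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\newcommand{\abs}[1]{\lvert#1\rvert}
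\newcommand{\brak}[1]{\langle#1\rangle}

\title[Adams operations and degenerate Lagrangian intersections]{Adams operations \\ and degenerate Lagrangian intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an exact pair of $n$-dimensional Lagrangians which has a Floer homotopy type and meets in finitely many, possibly degenerate, points. We show that if the Floer homology has no $2$-torsion, then a single non-zero Steenrod square $\sq^d$ forces $d/(n+O(\log n))$ intersection points of pairwise distinct action; Blakey's theorem gives two. There is such a bound at every prime, and its linear growth in $d$ is optimal. With no hypothesis on torsion, we determine in every dimension exactly which Steenrod squares force a second intersection point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
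A degenerate intersection point of two Lagrangians can carry Floer homology of arbitrarily large rank. To separate intersection points one therefore needs operations on Floer homology. We study the following problem.

\begin{ques}\label{ques:main}
How many intersection points of distinct action does a non-zero Steenrod operation on Lagrangian Floer cohomology force?
\end{ques}

\begin{assu}\label{assu:main}
We work in the setting of Blakey \cite{Bla24}.
\begin{enumerate}
\item $M$ is a Liouville manifold of dimension $2n\geq4$.
\item $L_0,L_1\subset M$ are exact Lagrangians, each closed or cylindrical at infinity, which are disjoint outside a compact set.
\item $(L_0,L_1)$ carries a framed brane structure $\Lambda$: a real form of the stable tangent bundle of $M$, with stable homotopies from $\Lambda\vert_{L_i}$ to $TL_i$ through totally real subbundles.
\end{enumerate}
\end{assu}

By work of Cohen-Jones-Segal \cite{CJS95} and Large \cite{Lar21}, these data determine a finite spectrum $\frakF^\Lambda_{L_0,L_1}$, the Floer homotopy type. Its (co)homology is Lagrangian Floer (co)homology, and it is invariant under compactly supported Hamiltonian isotopies. A \emph{finite deformation} of $(L_0,L_1)$ will mean a pair with finitely many intersection points that is obtained by such isotopies. Its \emph{action values} are the actions of these points.

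We recall what is known. For a relatively exact Hamiltonian isotopic pair, Hofer \cite{Hof88} and Floer \cite{Flo89} bound the number of intersection points by the cup-length, and Hirschi-Porcelli \cite{HP22} extend this to generalized cohomology theories. Steenrod squares were brought to the problem by Blakey, whose main estimate for one chain of squares is as follows.

\begin{thm}[Theorem 1.15 \cite{Bla24}]\label{thm:blakey}
Suppose Assumption \ref{assu:main}. If $\sq^{j_k}\cdots\sq^{j_1}$ is non-zero on $HF^*(L_0,L_1;\bbZ/2)$ and $2j_i\geq n-1$ for all $i$, then every finite deformation has at least $k+1$ action values.
\end{thm}

Later, Blakey-Bonciocat \cite{BB25} varied the framing data to obtain two action values for plumbings along connected orientable submanifolds of positive dimension. They also report a version of Theorem \ref{thm:blakey} for iterated coactions in generalized homology, again under a degree condition. In these estimates, an operation which passes the degree threshold contributes one action value, however large its degree is.

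\subsection{Main results}
We show that the contribution of an operation is proportional to its degree. Let $P^j$ be the $j$-th reduced power at the prime $p$, with $P^j=\sq^{2j}$ if $p=2$.

\begin{thm}\label{thm:linear}
Suppose Assumption \ref{assu:main}. Let $d=2j(p-1)>0$. Assume that $P^j$ is non-zero on $HF^a(L_0,L_1;\bbZ/p)$ and that $HF_i(L_0,L_1;\bbZ)$ has no $p$-torsion for $a\leq i<a+d$. Then the number $N$ of action values of any finite deformation satisfies
    \begin{equation}\label{eq:allp}
    N\geq\frac{3d}{4(n+12p)}.
    \end{equation}
For $p=2$, it also satisfies
    \begin{equation}\label{eq:two}
    N\geq\frac{d}{n+3\log_2n+15}.
    \end{equation}
\end{thm}

For long chains of squares, this replaces the bound $k+1$ by one which grows faster than any power of $k$, with no condition on the degrees of the squares.

\begin{cor}\label{cor:chains}
Suppose Assumption \ref{assu:main} and that $HF_*(L_0,L_1;\bbZ)$ has no $2$-torsion. Put $n'=n+3\log_2n+15$. If any mod $2$ Steenrod operation of degree $d$ is non-zero on $HF^*(L_0,L_1;\bbZ/2)$, then $N\geq d/(2n')$. If a composite of $k\geq1$ squares of positive degree is non-zero, then
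    \begin{equation}
    N\geq\frac{2^{\sqrt[3]{6k}}}{8n'}.
    \end{equation}
\end{cor}

Linear growth in $d$ is the best possible, at every prime.

\begin{thm}\label{thm:sharp}
Let $p$ be a prime, $n\geq2p+6$, and $j\geq1$. There is a transverse pair in $\bbC^n$ satisfying Assumption \ref{assu:main}, with $L_0\cong L_1\cong\bbR^n$, which has torsion-free Floer homology, non-zero $P^j$, and at most $j+1$ action values.
\end{thm}

For $n=2p+6$, the right side of \eqref{eq:allp} is at least $j/23$. In these dimensions \eqref{eq:allp} is therefore optimal up to a factor independent of $n$, $p$, and $d$. Note that at $p=2$ the longest non-zero chain of squares in these examples has length $O(\log^3j)$, by Lemma \ref{lem:loewy}.

Our next result allows arbitrary torsion and finds the exact degree threshold in Theorem \ref{thm:blakey}. Let $\chi$ be the conjugation of the mod $2$ Steenrod algebra. Let $\ex\theta$ be the least excess of an admissible monomial occurring in $\theta$. Call a homogeneous operation $\theta$ of positive degree \emph{non-local} if
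    \begin{equation}
    \deg\theta+\ex\theta+\ex\chi(\theta)\geq n-1.
    \end{equation}
Let $\mu(j)$ be the least number of terms needed to write $j$ as a sum of numbers of the form $2^k-1$. Kraines \cite{Kra71} proved that $\ex\chi(\sq^j)=\mu(j)$. Hence $\sq^j$ is non-local exactly when
    \begin{equation}\label{eq:threshold}
    2j+\mu(j)\geq n-1.
    \end{equation}

\begin{thm}\label{thm:threshold}
\begin{enumerate}
\item Suppose Assumption \ref{assu:main}. Let $\alpha_0,\ldots,\alpha_k$ be non-zero homogeneous classes in $HF^*(L_0,L_1;\bbZ/2)$ with $\alpha_i=\theta_i\alpha_{i-1}$. Here each $\theta_i$ is non-local, and may be computed using its own framed brane structure on $(L_0,L_1)$. Then every finite deformation has at least $k+1$ action values.
\item If $j\geq1$ violates \eqref{eq:threshold}, then some pair in $\bbC^n$ satisfying Assumption \ref{assu:main} meets in exactly one point and has non-zero $\sq^j$.
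\end{enumerate}
\end{thm}

Bounds coming from well-separated degrees can be added.

\begin{thm}\label{thm:sum}
Suppose Assumption \ref{assu:main}. Let $[a_s,b_s]$, $1\leq s\leq\ell$, be intervals with $a_{s+1}-b_s\geq n-1$. Suppose that, for each $s$, either Theorem \ref{thm:linear} with $[a,a+d]=[a_s,b_s]$, or part (1) of Theorem \ref{thm:threshold} with all $\deg\alpha_i\in[a_s,b_s]$, gives a lower bound $N_s$. Then every finite deformation has at least $\sum_s\lceil N_s\rceil$ intersection points.
\end{thm}

This contains the count of points in the several-chain case of \cite[Theorem 1.15]{Bla24}. It also determines the minimum in the application of that paper, where the lower bound $2m$ is obtained.

\begin{cor}\label{cor:plumbing}
Let $L_0,L_1$ be the zero-sections in the plumbing of two copies of $T^*S^7$ along $m$ disjoint copies of $\bbC P^2$ \cite[Subsection 7.3]{Bla24}. The least number of intersection points of a finite deformation is exactly $3m$.
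\end{cor}

\begin{warning}
As printed, \cite[Theorem 1.15]{Bla24} asserts that points belonging to different chains also have distinct action. This fails, because points of equal action can contribute in widely separated degrees. Indeed, in Corollary \ref{cor:plumbing} the Liouville form vanishes on both spheres. Perturbing by the same perfect Morse function on every $\bbC P^2$ leaves three action values, whatever $m$ is. In particular, a wide spread of degrees in Floer homology does not by itself give an estimate like \eqref{eq:allp}.
\end{warning}

\begin{rem}
We have not removed the torsion hypothesis from Theorem \ref{thm:linear}. An element of order $2$ and Kervaire invariant one in the $(2^r-2)$-stem gives a three-cell complex with $\sq^{2^r}\neq0$, cf. \cite[Section 7]{Chr98}. So an argument which allows torsion, and uses only the action filtration, would have to exclude such elements for large $r$; this is part of the theorem of Hill-Hopkins-Ravenel \cite{HHR16}. We also do not know the optimal dependence on $n$ for a fixed prime and $N\to\infty$.
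\end{rem}

Here is the idea behind Theorem \ref{thm:linear}. By \cite{Bla24}, the Floer homotopy type is built in $N$ steps from wedges of shifted Conley indices. A non-zero $P^j$ forces an eigenprojection of an Adams operation $\psi$ to have denominator at least $p^j$. Such denominators are hard to follow through a filtration whose pieces have torsion and arbitrary shifts. We bound the resolvent $(z-\psi)^{-1}$ instead, since its denominators are controlled by a cohomology theory, and recover the projection from a $p$-adic residue. For a complex with two cells this reduces to a $K$-theoretic proof of the Hopf invariant one theorem, cf. \cite{Ada61,AA66}.

\section{Conley index theory}
\subsection{Isolated critical points}
Let $f$ be a smooth function on $\bbR^n$ with an isolated critical point at the origin. Write $\calC_f$ for the Conley index \cite{Con78} of the origin under the negative gradient flow. We use three facts, collected in \cite[Section 3]{Bla24}; the last two are due to Pears \cite{Pea94}.
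\begin{enumerate}
\item[(C1)] There is a compact $n$-manifold $W$ whose boundary is a union of two manifolds $W_\pm$ with common boundary, such that $(W,W_-)$ and $(W,W_+)$ are index pairs for the flow and its reverse. Thus $\calC_f\simeq W/W_-$.
\item[(C2)] $\Sigma^\infty\calC_f$ and $\Sigma^{-n}\Sigma^\infty\calC_{-f}$ are Spanier-Whitehead dual.
\item[(C3)] $\calC_f$ has Lusternik-Schnirelmann category at most $1$. In particular, products of cohomology classes of positive degree vanish.
\end{enumerate}

\begin{lem}\label{lem:cells}
Either $\Sigma^\infty\calC_f$ is a shift of $\Sigma^\infty S^0$, or $\calC_f$ is equivalent to a finite complex whose cells, apart from the basepoint, have dimensions in $[1,n-1]$.
\end{lem}

\begin{proof}
Replace $W$ by its component containing the origin. If $W_-$ and $W_+$ are both non-empty, then $W$ has a handle decomposition relative to $W_-$ with no $0$-handles and no $n$-handles. If $W_-$ is empty, then the forward flow preserves $W$ and eventually carries it into a small ball about the origin. So $W$ is contractible and $\calC_f\simeq S^0$. If $W_+$ is empty, apply this to $-f$ and use (C2).
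\end{proof}

\subsection{Steenrod squares}
For a finite spectrum $Z$ with dual $\calD Z$, the transpose of a Steenrod operation $\theta$ on $Z$ is, up to sign, $\chi(\theta)$ on $\calD Z$. The next argument adapts the non-embedding criterion of Thom \cite{Tho52}; compare also Massey \cite{Mas60}.

\begin{prop}\label{prop:vanishing}
Every non-local operation vanishes on $\widetilde{H}^*(\calC_f;\bbZ/2)$.
\end{prop}

\begin{proof}
Let $\theta$ have degree $d>0$ and be non-zero on $\widetilde{H}^q(\calC_f;\bbZ/2)$. On a class of degree $q$, an admissible monomial of excess greater than $q$ vanishes. One of excess $q$ gives a cup square, which vanishes by (C3). Hence $q\geq\ex\theta+1$. By (C2), $\chi(\theta)$ is non-zero on $\widetilde{H}^{n-q-d}(\calC_{-f};\bbZ/2)$, so likewise $n-q-d\geq\ex\chi(\theta)+1$. Adding the two inequalities gives $d+\ex\theta+\ex\chi(\theta)\leq n-2$.
\end{proof}

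\subsection{Examples}\label{subsec:examples}
We use the usual cone construction, cf. \cite[Theorem 4.9]{Pea94}. Let $A\subset S^{n-1}$ be a compact codimension $0$ submanifold with non-empty boundary. Choose $h\in C^\infty(S^{n-1})$ with regular value $0$ and $A=\{h\leq0\}$. Choose a smooth function $\rho$ on $[0,\infty)$ which vanishes to infinite order at $0$, has $\rho'(r)>0$ for $r>0$, and equals $r^2$ for $r\geq1$. Set
    \begin{equation}
    f_A(x)=\rho(\abs{x})\,h(x/\abs{x}).
    \end{equation}

\begin{lem}\label{lem:cone}
The origin is the only critical point of $f_A$, and $\calC_{f_A}\simeq\Sigma A$.
\end{lem}

\begin{proof}
Any other critical point would have $h=0$ and $dh=0$. Along the negative gradient flow, $\dot{r}=-\rho'h$ and $\dot{h}=-\rho r^{-2}\abs{dh}^2$. So trajectories leave the unit ball $D^n$ where $h<0$, enter where $h>0$, and are externally tangent where $h=0$. Thus $(D^n,A)$ is an index pair, and $D^n/A\simeq\Sigma A$.
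\end{proof}

\begin{prop}\label{prop:realize}
If $j\geq1$ and $n\geq2j+\mu(j)+2$, then $\sq^j$ is non-zero on $\widetilde{H}^*(\calC_{-f_A};\bbZ/2)$ for some $A$.
\end{prop}

\begin{proof}
Put $\mu=\mu(j)$ and write $j=\sum_{i=1}^\mu(m_i-1)$, where $m_1\geq\cdots\geq m_\mu\geq2$ are powers of $2$. Let $V=\prod_i\bbR P^{m_i}$, with degree one generators $x_i$. The total conjugate square of $x_i$ is $\sum_kx_i^{2^k}$, so
    \begin{equation}
    \chi(\sq^j)(x_1\cdots x_\mu)=x_1^{m_1}\cdots x_\mu^{m_\mu}\neq0.
    \end{equation}

We claim that $V$ embeds in $\bbR^{2j+\mu+1}$. By Whitney, $\bbR P^{m_1}$ embeds in $\bbR^{2m_1}$. Suppose the product $V'$ of the first $i-1$ factors lies in $\bbR^a$, where $a\geq2m_1$. Whitney's theorems give an immersion $\iota:\bbR P^{m_i}\to\bbR^{2m_i-1}$ and an embedding $e:\bbR P^{m_i}\to\bbR^a$. The map
    \begin{equation}
    V'\times\bbR P^{m_i}\to\bbR^{2m_i-1}\times\bbR^a,\qquad(v,q)\mapsto\big(\iota(q),e(q)+\delta v\big)
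    \end{equation}
is an immersion. It is injective for small $\delta>0$, since $\abs{e(q)-e(q')}$ is bounded away from zero on the pairs $q\neq q'$ with $\iota(q)=\iota(q')$. The final dimension is $2\sum_im_i-(\mu-1)=2j+\mu+1$.

Let $A$ be a closed tubular neighborhood of $V$ in $S^{n-1}$. Then $\chi(\sq^j)$ is non-zero on $\calC_{f_A}\simeq\Sigma V$, and (C2) finishes the proof.
\end{proof}

\section{Adams operations on filtered spectra}
\subsection{Setup}
Fix a prime $p$ with valuation $\nu$. Put $c=\nu(2p)$, so that $c=2$ for $p=2$ and $c=1$ otherwise.

\begin{defin}
An \emph{$n$-block} is a spectrum $\Sigma^\sigma\Sigma^\infty Y$, where $\sigma\in\bbZ$ and $Y$ is a finite pointed complex of dimension at most $n-1$. A spectrum $Z$ has \emph{$n$-length at most $N$} if there is a sequence $*=Z_0\to\cdots\to Z_N\simeq Z$ whose cofibers are finite wedges of $n$-blocks.
\end{defin}

The goal of this section is the following estimate. The blocks are allowed to have torsion in their homology.

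\begin{thm}\label{thm:length}
Let $d=2j(p-1)>0$. Let $Z$ be a finite spectrum with cells in dimensions $[0,d]$, with no $p$-torsion in its integral homology, and with $P^j\neq0$ on $H^0(Z;\bbZ/p)$. If $Z$ has $n$-length at most $N$, then for every integer $r\geq1$,
    \begin{equation}\label{eq:length}
    (1-\epsilon_r)\,d\leq N\big(n-1+2(p-1)(r+c-1)\big),\qquad\epsilon_r=\frac{r+c+\frac{1}{p-1}}{p^r}.
    \end{equation}
\end{thm}

Fix $r$, and put
    \begin{equation}
    s=r+c-1,\qquad w=\lfloor(n+1)/2\rfloor.
    \end{equation}
Let $g=3$ if $p=2$, and let $g>1$ be a primitive root modulo $p^2$ otherwise. For $b\in\bbZ$ we have
    \begin{equation}\label{eq:valuation}
    \nu(g^b-1)>s\iff(p-1)p^r\mid b,\qquad\text{and then }\nu(g^b-1)=c+\nu(b).
    \end{equation}

Let $K$ be $p$-local complex $K$-theory, and let $\psi:K\to K$ be the stable Adams operation $\psi^g$. Cohomology theories are reduced on pointed spaces, and we omit $\Sigma^\infty$. For a finite spectrum $X$, the Chern character identifies $K^0(X)\otimes\bbQ$ with $\bigoplus_bH^{2b}(X;\bbQ)$. Let $\pi_b$ be the projection onto the $b$-th summand, so that $\psi=\sum_bg^b\pi_b$. If the homology of $X$ has no $p$-torsion, then the Atiyah-Hirzebruch spectral sequence collapses and $K^0(X)$ is a lattice in $K^0(X)\otimes\bbQ$.

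\subsection{Denominators from Steenrod operations}
We need Adams' integrality theorem in the following form; see also \cite[Section 7]{Ati66}.

\begin{thm}[\cite{Ada61}]\label{thm:adams}
Let $X$ be a finite spectrum with cells in dimensions at least $2q$ and no $p$-torsion in its homology. Every $u\in H^{2q}(X;\bbZ_{(p)})$ equals $\ch_q(x)$ for some $x\in K^0(X)$. For such $x$, the class $p^j\ch_{q+j(p-1)}(x)$ lies in $H^*(X;\bbZ_{(p)})$, and its reduction mod $p$ is a unit multiple of $\chi(P^j)u$.
\end{thm}

\begin{lem}\label{lem:lower}
Let $Z$ be as in Theorem \ref{thm:length}. If $p^k\pi_0$ preserves $K^0(Z)$, then $k\geq j$.
\end{lem}

\begin{proof}
The dual $\calD Z$ has cells in $[-d,0]$, and $\chi(P^j)$ is non-zero on $H^{-d}(\calD Z;\bbZ/p)$. Theorem \ref{thm:adams} gives $y\in K^0(\calD Z)=K_0(Z)$ such that $p^j\ch_0(y)$ lies in $H_0(Z;\bbZ_{(p)})$ and is non-zero mod $p$. Choose $u\in H^0(Z;\bbZ_{(p)})$ which pairs with this class to a unit, and $x\in K^0(Z)$ with $\ch_0(x)=u$. Then $\brak{\pi_0x,y}=\brak{u,\ch_0(y)}$ has valuation $-j$. The pairing of $K^0(Z)$ with $K_0(Z)$ takes values in $\bbZ_{(p)}$, so $k\geq j$.
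\end{proof}

\subsection{The resolvent on a block}
\begin{lem}\label{lem:unstable}
Let $Y$ be a finite pointed complex.
\begin{enumerate}
\item There is a pointed map $Y\to G$, surjective on $K^0$, where $G$ is a finite complex with only even cells and $\dim G\leq\dim Y$.
\item If $\dim Y\leq2w+1$ and $x\in K^0(Y)$, then $w!\,x=\sum_{b=0}^wx_b$ for some $x_b\in K^0(Y)$ with $\psi x_b=g^bx_b$.
\end{enumerate}
\end{lem}

\begin{proof}
A finite set of generators of $K^0(Y)$ is classified by a map to a finite power of $\bbZ\times BU$, which has only even cells. Cellular approximation gives (1).

By (1), it suffices to prove (2) for $G$, where $\dim G\leq2w$ and $K^0(G)$ is a lattice. There, $\psi^k=\sum_{b=0}^wk^b\pi_b$ is a polynomial in $k$ whose values at $k=0,\ldots,w$ preserve the lattice. Newton interpolation writes it as $\sum_{i\leq w}\binom{k}{i}\Delta_i$, where each $\Delta_i$ preserves the lattice. The polynomials $w!\binom{k}{i}$ have integer coefficients. So each $w!\,\pi_b$ preserves the lattice, and we take $x_b=w!\,\pi_bx$.
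\end{proof}

Consider the $p$-adically completed ring of Laurent series
    \begin{equation}
    R=\Big\{\sum_{i\in\bbZ}a_it^i:a_i\in\bbZ_p,\;a_i\to0\text{ as }i\to-\infty\Big\},
    \end{equation}
and the element $z=1+p^st\in R$. Write $z-g^b=p^s(t-\tau_b)$, where $\tau_b=(g^b-1)/p^s$. Then
    \begin{equation}\label{eq:expansion}
    \frac{p^s}{z-g^b}=\begin{cases}
    \sum_{i\geq0}\tau_b^i\,t^{-i-1} & \text{if }\nu(g^b-1)>s, \\
    -\sum_{i\geq0}\tau_b^{-i-1}\,t^i & \text{if }\nu(g^b-1)\leq s.
    \end{cases}
    \end{equation}
In both cases this is an element of $R$.

Let $SR$ be a Moore spectrum for the additive group of $R$. Since $R$ is torsion-free, $(K\wedge SR)^*(X)=K^*(X)\otimes R$ for finite $X$. Choose a self-map of $SR$ inducing multiplication by $z$, and let $C$ be the cofiber of the self-map $1\wedge z-\psi\wedge1$ of $K\wedge SR$. For finite $X$ there is an exact sequence
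    \begin{equation}\label{eq:ses}
    0\to\coker\big(z-\psi\mid K^0(X)\otimes R\big)\to C^0(X)\to\ker\big(z-\psi\mid K^1(X)\otimes R\big)\to0.
    \end{equation}

\begin{prop}\label{prop:block}
If $X$ is an $n$-block, then $p^sw!$ annihilates $C^0(X)$.
\end{prop}

\begin{proof}
Suspending the underlying complex once if necessary, write $X=\Sigma^\sigma Y$ with $\sigma$ odd and $\dim Y\leq n$. Take $Y\to G$ from part (1) of Lemma \ref{lem:unstable}, and let $Q$ be its mapping cone. Then $\dim Q\leq n+1\leq2w+1$. Also $K^1(Q)=0$, because $K^0(G)\to K^0(Y)$ is onto and $K^1(G)=0$. Consider the exact sequence
    \begin{equation}
    C^0(\Sigma^\sigma G)\to C^0(X)\to C^0(\Sigma^{\sigma-1}Q).
    \end{equation}

We have $K^0(\Sigma^\sigma G)=0$. The group $K^1(\Sigma^\sigma G)$ is a lattice on which the eigenvalues of $\psi$ are powers of $g$, so $z-\psi$ is injective on its tensor product with $R$. By \eqref{eq:ses}, the first term vanishes.

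By \eqref{eq:ses} and Bott periodicity, the last term is the cokernel of $z-g^e\psi$ on $K^0(Q)\otimes R$, where $e=(\sigma-1)/2$. Given $x\in K^0(Q)$, write $w!\,x=\sum_bx_b$ as in Lemma \ref{lem:unstable}. Then
    \begin{equation}
    p^sw!\,x=(z-g^e\psi)\sum_b\frac{p^s}{z-g^{b+e}}\,x_b,
    \end{equation}
and the coefficients lie in $R$ by \eqref{eq:expansion}. Thus $p^sw!$ annihilates the last term.
\end{proof}

\subsection{A residue computation}
\begin{proof}[Proof of Theorem \ref{thm:length}]
Put $E=s+\nu(w!)$. By Proposition \ref{prop:block}, $p^E$ annihilates $C^0$ of any finite wedge of $n$-blocks. By exactness, $p^{NE}$ annihilates $C^0(Z)$. So \eqref{eq:ses} shows that
    \begin{equation}
    p^{NE}(z-\psi)^{-1}=p^{NE-s}\sum_{b=0}^{j(p-1)}\frac{p^s}{z-g^b}\,\pi_b
    \end{equation}
has entries in $R$ with respect to a basis of the lattice $K^0(Z)$. Take the coefficient of $t^{-1}$ in every entry. By \eqref{eq:expansion} and \eqref{eq:valuation}, we find that $p^{NE-s}\Pi$ preserves $K^0(Z)$, where
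    \begin{equation}
    \Pi=\sum_{i=0}^m\pi_{b_i},\qquad b_i=i(p-1)p^r,\qquad m=\lfloor j/p^r\rfloor.
    \end{equation}
We isolate $\pi_0$ by interpolation:
    \begin{equation}
    \pi_0=\Pi\cdot\prod_{i=1}^m\frac{\psi-g^{b_i}}{1-g^{b_i}}.
    \end{equation}
By \eqref{eq:valuation}, the product of the denominators has valuation
    \begin{equation}
    m(r+c)+\nu(m!)\leq m\Big(r+c+\frac{1}{p-1}\Big)\leq\epsilon_rj.
    \end{equation}
Lemma \ref{lem:lower} now gives $j\leq NE-s+\epsilon_rj$, so $(1-\epsilon_r)j\leq NE$. Finally,
    \begin{equation}
    \nu(w!)\leq\frac{w-1}{p-1}\leq\frac{n-1}{2(p-1)}.
    \end{equation}
Multiplying $(1-\epsilon_r)j\leq NE$ by $2(p-1)$ yields \eqref{eq:length}.
\end{proof}

\begin{cor}\label{cor:numerical}
In Theorem \ref{thm:length}, $N$ satisfies \eqref{eq:allp}, and also \eqref{eq:two} if $p=2$.
\end{cor}

\begin{proof}
For $r=5$ we have $\epsilon_r\leq1/4$ and $r+c-1\leq6$, which gives \eqref{eq:allp}.

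For $p=2$, take $r=\lceil\log_2n\rceil+4\geq5$. Then $\epsilon_r=(r+3)/2^r$ satisfies $\epsilon_r\leq1/4$, $n\epsilon_r\leq(r+3)/16$, and $(2r+1)\epsilon_r\leq11/4$. Hence
    \begin{equation}
    \frac{d}{N}\leq(n+2r+1)\Big(1+\frac{4\epsilon_r}{3}\Big)\leq n+\frac{25r+59}{12}\leq n+3\log_2n+15,
    \end{equation}
where the last step uses $r\leq\log_2n+5$ and $\log_2n\geq1$.
\end{proof}

\section{Steenrod operations on Lagrangian Floer cohomology}
\subsection{The action filtration}
Suppose Assumption \ref{assu:main} and that $L_0\cap L_1$ is finite, with action values $\kappa_1<\cdots<\kappa_N$. Near an intersection point $x$, a suitable Darboux chart presents $L_0$ as the zero-section and $L_1$ as the graph of $df_x$. Here $f_x$ is $C^2$-small and has an isolated critical point. Our Floer-theoretic input is Blakey's computation of the associated graded.

\begin{thm}[Theorem 1.13 and Section 7 \cite{Bla24}]\label{thm:filtration}
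The action filtration $*=X_0\to\cdots\to X_N=\frakF^\Lambda_{L_0,L_1}$ has cofibers
    \begin{equation}
    X_k/X_{k-1}\simeq\bigvee_x\Sigma^{d_x}\Sigma^\infty\calC_{f_x},
    \end{equation}
where $x$ runs over the intersection points of action $\kappa_k$, and $d_x\in\bbZ$.
\end{thm}

The filtration is defined using a small transverse perturbation, and the cohomology of $X_k$ is that of the corresponding action-truncated Floer complex. With $\bbZ/2$-coefficients, and ignoring the grading, these groups and their restriction maps do not depend on $\Lambda$. Neither do the continuation isomorphisms.

By Lemma \ref{lem:cells}, the summand belonging to $x$ is an $n$-block whose cells have dimensions in a set $I_x$ of $n-1$ consecutive integers. Fix these cell structures. Say that $x$ is \emph{visible in $[a,b]$} if $I_x$ meets $[a,b]$. Let $N(a,b)\leq N$ be the number of action values taken by the points visible in $[a,b]$.

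\subsection{Proof of main results}
By invariance, we may assume that $(L_0,L_1)$ is itself the finite deformation under consideration.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Put $b=a+d$. We prove the bounds for $N(a,b)$.

Make the attaching maps $\Sigma^{-1}(X_k/X_{k-1})\to X_{k-1}$ cellular, one at a time. This gives a CW model $X$ of the Floer homotopy type, in which the $X_k$ are subcomplexes and the quotients have the chosen cell structures. Using its skeleta, set
    \begin{equation}
    Z=\Sigma^{-a}\big(X^{(b)}/X^{(a-1)}\big).
    \end{equation}
The $X_k$ induce a filtration of $Z$, whose quotients are obtained by applying the same truncation to each block. A truncated $n$-block is an $n$-block, and it is a point unless $x$ is visible in $[a,b]$. So $Z$ has $n$-length at most $N(a,b)$.

For $0<i<d$ we have $H_i(Z;\bbZ)=HF_{a+i}(L_0,L_1;\bbZ)$. The group $H_d(Z;\bbZ)$ is free, and $H_0(Z;\bbZ)$ is the sum of $HF_a(L_0,L_1;\bbZ)$ and a free group. So the homology of $Z$ has no $p$-torsion. With $\bbZ/p$-coefficients, $H^b(X)\to H^b(X^{(b)})$ is injective and $H^0(Z)\to H^a(X^{(b)})$ is surjective. Hence $P^j\neq0$ on $H^0(Z;\bbZ/p)$. Now apply Corollary \ref{cor:numerical}.
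\end{proof}

For Corollary \ref{cor:chains} we need a standard consequence of Milnor's description of the dual Steenrod algebra \cite{Mil58}.

\begin{lem}\label{lem:loewy}
If a composite of $k\geq1$ squares of positive degree is non-zero and has degree $d$, then $6k\leq(\log_2d+2)^3$.
\end{lem}

\begin{proof}
Let $I$ be the augmentation ideal of the Steenrod algebra, and let $F_k\subset\bbZ/2[\xi_1,\xi_2,\ldots]$ be the annihilator of $I^{k+1}$. The Cartan formula gives $F_kF_l\subset F_{k+l}$. Induction on $t$, using
    \begin{equation}
    \Delta\xi_t^{2^s}=\sum_{i=0}^t\xi_{t-i}^{2^{s+i}}\otimes\xi_i^{2^s},
    \end{equation}
gives $\xi_t^{2^s}\in F_t$. Put $u=\lfloor\log_2d\rfloor+1$. A monomial of degree $d$ is a product of distinct elements $\xi_t^{2^s}$ with $s+t\leq u$. So it lies in $F_l$, where
    \begin{equation}
    l=\sum_{t=1}^ut(u-t+1)=\binom{u+2}{3}\leq\frac{(u+1)^3}{6}.
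    \end{equation}
Thus $I^{l+1}$ vanishes in degree $d$, and $k\leq l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chains}]
If an operation of degree $d>0$ acts non-trivially, then so does some admissible monomial $\sq^{i_1}\cdots\sq^{i_l}$ of degree $d$. Admissibility gives $i_1>d/2$, and $\sq^{i_1}$ acts non-trivially. In the absence of $2$-torsion $\sq^1$ acts by zero, so $i_1$ is even. Apply \eqref{eq:two} to $\sq^{i_1}$. The second statement follows from the first and Lemma \ref{lem:loewy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For (1) we use the filtration argument of \cite{Bla24}. Given a non-zero class $\alpha\in HF^*(L_0,L_1;\bbZ/2)$, let $\lambda(\alpha)$ be the least $l$ such that $\alpha$ restricts non-trivially to $X_l$. This number does not depend on the framed brane structure. For $l=\lambda(\alpha)$, the restriction $\alpha\vert_{X_l}$ is pulled back from $X_l/X_{l-1}$. By Theorem \ref{thm:filtration} and Proposition \ref{prop:vanishing}, it is therefore killed by every non-local operation, for every framed brane structure. Hence
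    \begin{equation}
    \lambda(\alpha_0)<\lambda(\alpha_1)<\cdots<\lambda(\alpha_k).
    \end{equation}
Moreover, for $l=\lambda(\alpha_i)$ the spectrum $X_l/X_{l-1}$ has non-zero cohomology in degree $\deg\alpha_i$. So $N(a,b)\geq k+1$ whenever $[a,b]$ contains the degrees of all the $\alpha_i$.

For (2), give $\bbC^n=T^*\bbR^n$ its radial Liouville structure and take $A$ from Proposition \ref{prop:realize}. Let $L_0$ be the zero-section and $L_1$ the graph of $-df_A$. These are cylindrical at infinity, because $f_A$ is homogeneous of degree $2$ there. They meet only at the origin. A framed brane structure exists because $\bbC^n$, $L_0$, and $L_1$ are contractible. By Theorem \ref{thm:filtration}, the Floer homotopy type is a shift of $\Sigma^\infty\calC_{-f_A}$, on which $\sq^j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
We have shown that $N(a_s,b_s)\geq N_s$. Each $I_x$ has diameter $n-2$, so no point is visible in two of the intervals.
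\end{proof}

\subsection{An application}
The idea of comparing different framings is due to Blakey-Bonciocat \cite{BB25}. Here we use two of them within one chain.

\begin{proof}[Proof of Corollary \ref{cor:plumbing}]
We recall the computations in \cite[Subsections 3.7 and 7.3]{Bla24}. The copies of $\bbC P^2$ lie in different components of the space of paths from $L_0$ to $L_1$, so the Floer homotopy type has one wedge summand for each copy. A function with a minimum along the intersection gives a framed brane structure $\Lambda$, for which each summand is $\Sigma^\infty_+\bbC P^2$. The negative of that function gives a structure $\Lambda'$, for which each summand is a shift of the Thom spectrum of the normal bundle $\zeta$ of $\bbC P^2\subset S^7$. Here $w_2(\zeta)\neq0$. Finally, $\Lambda$ can be twisted so as to shift the $i$-th summand by $8(i-1)$. We apply this twist twice.

The $i$-th summand of mod $2$ Floer cohomology then has a basis $e_{i,0},e_{i,2},e_{i,4}$, where $e_{i,l}$ has $\Lambda$-degree $16(i-1)+l$. Relative degrees within a summand are Fredholm indices, so they are the same for $\Lambda'$. Therefore
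    \begin{equation}
    \sq^2_{\Lambda'}\,e_{i,0}=e_{i,2},\qquad\sq^2_\Lambda\,e_{i,2}=e_{i,4}.
    \end{equation}
Since $\mu(2)=2$, the operation $\sq^2$ is non-local for $n=7$. The gaps between the summands are $12\geq n-1$, so Theorem \ref{thm:sum} gives at least $3m$ points. Conversely, perturbing the clean intersection by a perfect Morse function on each $\bbC P^2$, as in \cite{Poz94}, leaves exactly $3m$ points.
\end{proof}

\section{Sharpness of the linear bound}
To prove Theorem \ref{thm:sharp}, we realize every smash power of a two-cell complex in one fixed dimension. We do this by iterating a H\'enon-type map near its anti-integrable limit, in the sense of \cite{AuA90}. The iteration is described by composing generating functions, as in \cite{LS85}.

We use coordinates $(x,\eta)$ on $\bbC^m=T^*\bbR^m$ and write $\calO$ for the zero-section. For a function $G$ on $\bbR^m$, put $S_G(x,\eta)=(x,\eta+dG(x))$ and $\Gamma_G=S_G(\calO)$.

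\subsection{A function with two critical points}
Let $n\geq2p+6$. Choose a simplicial map $S^{2p}\to S^3$ whose mapping cone $Y=S^3\cup e^{2p+1}$ has $P^1\neq0$. We may take the suspended Hopf map for $p=2$, and $\alpha_1$ otherwise. Its simplicial mapping cylinder lies in the join $S^{2p}*S^3=S^{2p+4}$. Coning off $S^{2p}$ in a hemisphere gives a polyhedron in $S^{2p+5}\subset S^{n-1}$ which is equivalent to $Y$ and has codimension at least $4$. Let $A$ be a smooth regular neighborhood of it. Both $A$ and its complement are simply connected.

The cobordism $f_A^{-1}[-1,1]$ is star-shaped, and the gradient flow makes it a product outside a compact set. Its ends are diffeomorphic to $\{h<0\}\simeq Y$ and $\{h>0\}$, so they are simply connected. Its homology relative to the lower end is $\bbZ$ in degrees $4$ and $2p+2$, and zero otherwise. Smale's theorem \cite{Sma62} says that a simply connected cobordism of dimension at least $6$, with simply connected ends and free relative homology, has a Morse function with one critical point for each basis element of that homology. Apply it relative to the product region. We obtain a Morse function $f$ on $\bbR^n$, equal to $f_A$ outside a compact set, with exactly two critical points. Their indices are $4$ and $2p+2$.

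Write $x=(u,v,y)\in\bbR\times\bbR\times\bbR^{n-2}$. Both Hessians are indefinite. By the Morse lemma and the disc theorem, after a compactly supported diffeomorphism the critical points are $(\iota,0,0)$ for $\iota\in\{0,1\}$, and near them
    \begin{equation}\label{eq:normalform}
    f=c_\iota+(u-\iota)v+Q_\iota(y).
    \end{equation}
Here $c_\iota\in\bbR$ and $Q_\iota$ is a non-degenerate quadratic form. Choose $\gamma>0$ with $\abs{df_A(x)}\geq\gamma\abs{x}$ for $\abs{x}\geq1$. Choose $R_0\geq1$ with $f=f_A$ for $\abs{x}\geq R_0$.

\subsection{The Lagrangian pair}
Let $B(u,v,y)=(v,u,y)$, a symmetric orthogonal involution. For small $\varepsilon\in(0,\gamma/7)$, define
    \begin{equation}
    T(x,\eta)=(-\varepsilon^{-1}B\eta,\varepsilon Bx),\qquad\varphi=S_f\circ T,\qquad L^{(i)}=\varphi^{i-1}(\Gamma_f).
    \end{equation}
The maps $T$ and $\varphi$ are symplectomorphisms of $\bbC^n$. Our pair is $(\calO,L^{(j)})$. We also set
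    \begin{equation}
    F(x_1,\ldots,x_j)=\sum_{i=1}^jf(x_i)+\varepsilon\sum_{i=1}^{j-1}x_i\cdot Bx_{i+1}.
    \end{equation}

\begin{lem}\label{lem:actions}
For small $\varepsilon$, the pair $(\calO,L^{(j)})$ satisfies Assumption \ref{assu:main}, is transverse, and has at most $j+1$ action values.
\end{lem}

\begin{proof}
Outside a compact set, $\Gamma_f$ is conical and lies in the cone $\abs{\eta}\geq\gamma\abs{x}/2$. Let $(x,\eta)$ be far out in this cone, and put $(x',\eta')=\varphi(x,\eta)$. Then $\abs{x'}=\abs{\eta}/\varepsilon>\max(\abs{x},R_0)$. So $\varphi$ is homogeneous near this point, and
    \begin{equation}
    \abs{\eta'}\geq\gamma\abs{x'}-\varepsilon\abs{x}\geq\gamma\abs{x'}/2.
    \end{equation}
By induction, $L^{(j)}$ is conical and disjoint from $\calO$ outside a compact set. Exactness and a framed brane structure come from contractibility.

Points of $L^{(j)}$ correspond to $\varphi$-orbits $(x_i,\eta_i)_{1\leq i\leq j}$ starting on $\Gamma_f$. These are exactly the tuples with $\partial F/\partial x_i=0$ for $i<j$, and then $\eta_j=\partial F/\partial x_j$. So $F$ is a primitive of $\eta\,dx$ on $L^{(j)}$. The form $\eta\,dx$ differs from the radial Liouville form by $d(x\cdot\eta/2)$, and $x\cdot\eta$ vanishes on $\calO$. Hence intersection points are critical points of $F$, and their actions are the critical values, up to an overall sign and constant.

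At a critical point, $\abs{df(x_i)}\leq2\varepsilon\max_l\abs{x_l}$ for all $i$. Since $2\varepsilon<\gamma$, this forces $\max_l\abs{x_l}<R_0$. So for small $\varepsilon$ every $x_i$ lies in one of the charts \eqref{eq:normalform}, labeled by $\iota_i$, and the Hessian of $F$ is non-degenerate. In these charts,
    \begin{equation}
    F=\sum_ic_{\iota_i}+\sum_iv_i\,\ell_i(u_1,\ldots,u_j)+Q(y_1,\ldots,y_j),
    \end{equation}
where the $\ell_i$ are affine and $Q$ is a quadratic form. At a critical point we have $\ell_i=\partial F/\partial v_i=0$, and $Q=0$ by Euler's identity. The critical value is therefore $\sum_ic_{\iota_i}$, which takes at most $j+1$ values.
\end{proof}

\subsection{Its Floer homotopy type}
The computation passes through products, which need not be cylindrical. Call a pair $(L,L')$ in $\bbC^m$ \emph{tame} if both are images of $\calO$ under bi-Lipschitz symplectomorphisms and $\dist(\cdot,L)+\dist(\cdot,L')$ is proper. Call a family of compatible almost complex structures \emph{bounded} if its metrics are uniformly equivalent to the Euclidean metric.

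\begin{lem}\label{lem:tame}
The construction of the Floer homotopy type, its invariance under compactly supported Hamiltonian isotopies, and Theorem \ref{thm:filtration} hold for tame pairs with bounded almost complex structures. Up to shift, the result is independent of choices and is unchanged by:
\begin{enumerate}
\item applying a bi-Lipschitz symplectomorphism to both Lagrangians;
\item taking the product with the pair $(\calO,T_0^*\bbR^n)$.
\end{enumerate}
For a tame cylindrical pair, it is the usual Floer homotopy type.
\end{lem}

\begin{proof}
The cylindrical hypothesis enters these constructions only to confine solutions to a compact set. We obtain confinement from monotonicity instead, cf. \cite{Sik94}.

Let $u$ solve a Floer or continuation equation with a compactly supported Hamiltonian term and a bounded family of almost complex structures. Exactness bounds its energy. Outside a fixed ball, $u^*\omega$ dominates a fixed multiple of $\abs{du}^2$. Consider a unit ball centered on the image of $u$ and far from the origin. It meets at most one of the Lagrangians. Let $a(r)>0$ be the integral of $u^*\omega$ over the preimage of the concentric ball of radius $r\leq1$. Let $l(r)$ be the length of $u$ along the preimage of the boundary sphere. Straighten the Lagrangian by its bi-Lipschitz symplectomorphism, and apply Stokes' theorem to $\eta\,dx$. This gives $a(r)\leq C_1l(r)^2$, while the coarea formula gives $l(r)\leq C_2a'(r)$, for almost every $r$. The constants are uniform, so $a(1)$ has a uniform positive lower bound. The image of $u$ is connected and its ends lie in a fixed compact set. The energy bound therefore confines it to a fixed ball.

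Any two bounded families are joined by a bounded path, so continuation gives independence of the almost complex structure. Structures which are standard at infinity are bounded and of contact type, which gives the last assertion. Since $\bbC^m$ and both Lagrangians are contractible, the framed brane structure is unique up to a shift.

For (1), transport all the data by the symplectomorphism. For (2), use a product almost complex structure. The component of a strip in the new factor has zero energy, so it is constant. The moduli spaces are thus unchanged. The linearized operators acquire a fixed invertible summand, so the framings are only stabilized.
\end{proof}

\begin{lem}\label{lem:unfold}
The pair $(\calO,\Gamma_F)$ in $\bbC^{nj}$ is tame. Up to shift, it has the same Floer homotopy type as $(\calO,L^{(j)})$.
\end{lem}

\begin{proof}
For $1\leq i\leq j$, put
    \begin{equation}
    G_i(x_i,\ldots,x_j)=\sum_{l=i}^{j-1}\big(\varepsilon x_l\cdot Bx_{l+1}+f(x_{l+1})\big),\qquad\calP_i=\big(\Gamma_{-G_i},L^{(i)}\times\calO\big).
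    \end{equation}
The Hessian of $f$ is bounded, so $\varphi$ and all the maps below are bi-Lipschitz. The pair $\calP_j=(\calO,L^{(j)})$ is tame, being conical and disjoint at infinity. The map $S_{G_1}$ carries $\calP_1$ to $(\calO,\Gamma_F)$. By Lemma \ref{lem:tame}, it suffices to carry $\calP_i$ to the product of $(\calO,T_0^*\bbR^n)$ and $\calP_{i+1}$, for $i<j$.

Write $(x,\eta,x',\eta')$ for the coordinates on the first two factors. Put $\beta=\varepsilon x\cdot Bx'$, and define a linear symplectomorphism by
    \begin{equation}
    \Theta(x,\eta,x',\eta')=(x-\varepsilon^{-1}B\eta',\;\eta,\;x'-\varepsilon^{-1}B\eta,\;\eta').
    \end{equation}
We claim that $S_{f(x')}\circ\Theta\circ S_\beta$ has the required effect.

The map $S_\beta$ takes $\Gamma_{-G_i}$ to $\calO\times\Gamma_{-f(x')-G_{i+1}}$. This is preserved by $\Theta$, and $S_{f(x')}$ takes it to $\calO\times\Gamma_{-G_{i+1}}$. On the other hand, for $(x,\eta)\in L^{(i)}$ and arbitrary $x'$,
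    \begin{equation}
    \Theta\circ S_\beta(x,\eta,x',0)=\big(0,\;\eta+\varepsilon Bx',\;T(x,\eta)\big).
    \end{equation}
So the composite takes $L^{(i)}\times\calO$ to $T_0^*\bbR^n\times L^{(i+1)}\times\calO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemmas \ref{lem:actions} and \ref{lem:unfold}, it remains to compute the Floer homotopy type of $(\calO,\Gamma_F)$. Put $F_0=\sum_if_A(x_i)$, whose only critical point is the origin. For $x\in\bbR^{nj}$,
    \begin{gather}
    \abs{dF_0}\geq\gamma\abs{x}-O(1), \\
    \abs{F-F_0}\leq\varepsilon\abs{x}^2+O(1),\qquad\abs{d(F-F_0)}\leq2\varepsilon\abs{x}+O(1).
    \end{gather}
Choose a smooth $\vartheta:[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$, with $\abs{\vartheta'}\leq2$. For $R_1\geq1$, set
    \begin{equation}
    F_1=F_0+\vartheta(\abs{x}/R_1)(F-F_0).
    \end{equation}
Then $\abs{dF_1}\geq(\gamma-6\varepsilon)\abs{x}-O(1)$, uniformly in $R_1$. Also $F_1=F_0$ on the ball of radius $R_1$. So for large $R_1$ the origin is the only critical point of $F_1$.

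Since $F-F_1$ has compact support, $\Gamma_{F_1}$ is a compactly supported Hamiltonian deformation of $\Gamma_F$. By Lemma \ref{lem:tame} and Theorem \ref{thm:filtration}, the Floer homotopy type is a shift of $\Sigma^\infty\calC_{F_0}$. The product formula for Conley indices \cite{Con78} and Lemma \ref{lem:cone} give
    \begin{equation}
    \calC_{F_0}\simeq(\Sigma Y)^{\wedge j}.
    \end{equation}
Its homology is torsion-free. If $e$ is the bottom class of $\Sigma Y$, the Cartan formula gives $P^j(e^{\otimes j})=(P^1e)^{\otimes j}\neq0$.
\end{proof}

\begin{thebibliography}{HHR16}

\bibitem[Ada61]{Ada61} J.~F. Adams, \emph{On Chern characters and the structure of the unitary group}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 189--199.

\bibitem[AA66]{AA66} J.~F. Adams and M.~F. Atiyah, \emph{$K$-theory and the Hopf invariant}, Quart. J. Math. \textbf{17} (1966), 31--38.

\bibitem[Ati66]{Ati66} M.~F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. \textbf{17} (1966), 165--193.

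\bibitem[AuA90]{AuA90} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Physica D \textbf{43} (1990), 199--219.

\bibitem[Bla24]{Bla24} K. Blakey, \emph{Floer homotopy theory and degenerate Lagrangian intersections}, arXiv:2410.11478.

\bibitem[BB25]{BB25} K. Blakey and C.~M. Bonciocat, \emph{Parameterized Lagrangian Floer homotopy}, arXiv:2506.20122.

\bibitem[Chr98]{Chr98} J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[CJS95]{CJS95} R.~L. Cohen, J.~D.~S. Jones, and G.~B. Segal, \emph{Floer's infinite-dimensional Morse theory and homotopy theory}, The Floer Memorial Volume, Birkh\"auser, 1995, 297--325.

\bibitem[Con78]{Con78} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. Math. 38, Amer. Math. Soc., 1978.

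\bibitem[Flo89]{Flo89} A. Floer, \emph{Cuplength estimates on Lagrangian intersections}, Comm. Pure Appl. Math. \textbf{42} (1989), 335--356.

\bibitem[HHR16]{HHR16} M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016), 1--262.

\bibitem[HP22]{HP22} A. Hirschi and N. Porcelli, \emph{Lagrangian intersections and cuplength in generalised cohomology theories}, preprint, 2022.

\bibitem[Hof88]{Hof88} H. Hofer, \emph{Lusternik-Schnirelman-theory for Lagrangian intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 465--499.

\bibitem[Kra71]{Kra71} D. Kraines, \emph{On excess in the Milnor basis}, Bull. London Math. Soc. \textbf{3} (1971), 363--365.

\bibitem[Lar21]{Lar21} T. Large, \emph{Spectral Fukaya categories for Liouville manifolds}, Ph.D. thesis, MIT, 2021.

\bibitem[LS85]{LS85} F. Laudenbach and J.-C. Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

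\bibitem[Mas60]{Mas60} W.~S. Massey, \emph{On the Stiefel-Whitney classes of a manifold}, Amer. J. Math. \textbf{82} (1960), 92--102.

\bibitem[Mil58]{Mil58} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. \textbf{67} (1958), 150--171.

\bibitem[Pea94]{Pea94} J. Pears, \emph{Degenerate critical points and the Conley index}, Ph.D. thesis, University of Edinburgh, 1994.

\bibitem[Po\'z94]{Poz94} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Ph.D. thesis, University of Warwick, 1994.

\bibitem[Sik94]{Sik94} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, Holomorphic Curves in Symplectic Geometry, Birkh\"auser, 1994, 165--189.

\bibitem[Sma62]{Sma62} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem[Tho52]{Tho52} R. Thom, \emph{Espaces fibr\'es en sph\`eres et carr\'es de Steenrod}, Ann. Sci. \'Ecole Norm. Sup. \textbf{69} (1952), 109--182.

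\end{thebibliography}
\end{document}
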